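# Necessary and sufficient conditions for the anti-maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\lambda_0$ be a real pole of the resolvent of a real operator on a Banach lattice. We prove that the maximum and anti-maximum principles both hold at $\lambda_0$ if and only if the pole is simple and the reduced resolvent is dominated by the spectral projection. The theorem covers the individual and the uniform principles and has no further hypothesis. In particular, the smoothing assumption in the characterization of Arora and Glück, which was believed to be indispensable, can be removed.

For Schrödinger operators on arbitrary domains we characterize the anti-maximum principle by integrability against positive supersolutions. On any bounded domain, the Clément–Peletier principle holds for all $L^p$ data if and only if every positive superharmonic function lies in $L^{p'}$.

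## 1. Introduction and results

Let $A$ be a closed real operator, not necessarily densely defined, on a complex Banach lattice $E$. Let $\lambda_0\in\mathbb R$ be a pole of $R(\lambda)=(\lambda-A)^{-1}$.

The *individual maximum principle* says that each $f\ge0$ satisfies $R(\lambda)f\ge0$ for $\lambda$ in a right neighbourhood of $\lambda_0$. The *individual anti-maximum principle* says that each $f\ge0$ satisfies $R(\lambda)f\le0$ for $\lambda$ in a left neighbourhood. A principle is *uniform* if the neighbourhood is independent of $f$.

We write $x\lesssim y$ if $x\le Cy$ for some $C>0$. For $w\ge0$, the ideal $E_w=\{x:|x|\lesssim w\}$ is a Banach lattice with unit ball $\{|x|\le w\}$.

### 1.1 Previous results

The abstract theory uses the following spectral assumption.

**(S)** The space $\ker(\lambda_0-A)$ is spanned by a vector $v\ge0$, and some strictly positive functional $\psi$ vanishes on the range of $\lambda_0-A$.

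Under (S), the condition $\operatorname{dom}A\subseteq E_v$ implies both individual principles. This is due to Daners, Glück and Kennedy [9, Theorem 4.4], following Takáč [15].

Arora and Glück [5] proved that this condition is also necessary, provided one already knows that $\operatorname{dom}A^n\subseteq E_v$ for some $n$. (They use an auxiliary vector $u$, but their hypotheses force $E_u=E_v$.) In [4] they characterized the uniform principles by rank-one resolvent estimates, assuming such smoothing for both $A$ and $A'$. The notes [6, Chapters 7–9] give a recent account of the subject.

The introduction of [5] (arXiv version) asks whether the smoothing assumption can be dropped. It answers no, citing $Af=\int_0^1f-f$ on $L^2(0,1)$. That example is incorrect. For $-1<\mu<0$,
$$R(\mu)f=\frac{1}{\mu(\mu+1)}\int_0^1f+\frac{f}{\mu+1},$$
which is not $\le0$ when $f\ge0$ is unbounded. We show that the answer is yes.

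For the Dirichlet Laplacian on a smooth bounded domain in $\mathbb R^d$, Clément and Peletier [8] proved the anti-maximum principle for $L^p$ data with $p>d$. Sweers [14] showed that this range is sharp. Birindelli [7] studied general domains and showed that corners can destroy the principle. On unbounded domains, sufficient conditions are due to Pinchover [13] and to Alziary, Fleckinger and Takáč [2]. I know of no earlier necessary and sufficient condition valid on arbitrary domains.

### 1.2 The abstract theorem

Let $P$ be the spectral projection at $\lambda_0$. Let $S$ be the reduced resolvent, that is, the constant term of the Laurent series of $R$ at $\lambda_0$.

**Theorem A.**

(a) *Both individual principles hold if and only if the pole is simple and, for every $f\ge0$, there is $c_f>0$ with*
$$|Sf|\le c_f\,Pf .$$

(b) *Both uniform principles hold if and only if the same is true with $c_f$ independent of $f$.*

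*In these cases $(\lambda-\lambda_0)R(\lambda)f\ge\frac12Pf$ for real $\lambda\ne\lambda_0$ near $\lambda_0$. In case (b) the neighbourhood is independent of $f\ge0$.*

No smoothing, compactness or positivity of eigenvectors is assumed, and $P$ may have infinite rank.

**Corollary B.** *Assume* (S).

(a) *Both individual principles hold if and only if $\operatorname{dom}A\subseteq E_v$.*

(b) *Both uniform principles hold if and only if for one (equivalently, every) real $\mu\in\rho(A)$ there is $c$ with $|R(\mu)f|\le c\langle\psi,f\rangle v$ for all $f\ge0$.*

**Corollary C.** *Assume* (S), *and let $A$ be self-adjoint and bounded above on $L^2(\Omega)$, where $\Omega$ is $\sigma$-finite.*

(a) *If both individual principles hold, then the resolvent is Hilbert–Schmidt.*

(b) *Both uniform principles hold if and only if the form domain of $A$ lies in $E_v$.*

(c) *Let $\Omega\subseteq\mathbb R^d$ be open. If $C_c^\infty(\Omega)$ is an operator core, the two individual principles cannot both hold. If it is a form core, the two uniform principles cannot both hold.*

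The example in §1.1 satisfies the maximum principle, so one principle alone does not imply domination. The pole hypothesis cannot be omitted either. The generator of an irrational flow on $L^2(\mathbb T^2)$ satisfies (S) and both uniform principles at $0$, yet its domain contains unbounded functions. I leave open whether "pole" can be weakened to "isolated spectral value".

### 1.3 Elliptic operators on arbitrary domains

Let $\Omega\subseteq\mathbb R^d$ be any domain and let $0\le V\in L^\infty_{\rm loc}(\Omega)$. Let $L=-\Delta+V$ be the Dirichlet realization in $L^2(\Omega)$. Assume that $\lambda_1=\min\sigma(L)$ is isolated in $\sigma(L)$. Then $\lambda_1>0$ is a simple eigenvalue with a normalized eigenfunction $\varphi>0$. Put $G=L^{-1}$.

We say that $0\le f\in L^2$ *satisfies AMP* if $(L-\lambda)^{-1}f\le0$ for all $\lambda$ in some interval $(\lambda_1,\lambda_1+\varepsilon)$. A *positive supersolution* is a function $0\le s\in L^1_{\rm loc}(\Omega)$ with $-\Delta s+Vs\ge0$ in distributions. Fix a closed ball $B\subset\Omega$.

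**Theorem D.** *For $f\in L^2(\Omega)$ with $\varphi\lesssim f$, the following are equivalent.*

1. *Every $g$ with $0\le g\le f$ satisfies AMP.*
2. *The two functions $f$ and $\varphi1_{\Omega\setminus B}$ satisfy AMP.*
3. *$Gf\lesssim G1_B$.*
4. *$\int_\Omega fs<\infty$ for every positive supersolution $s$.*

In particular, AMP holds for all data $0\le g\lesssim\varphi$ exactly when $\varphi\lesssim G1_B$.

Now let $\Omega$ be bounded, $d\ge2$ and $V=0$. Write $\mathrm{AMP}_p$ for the statement that every $0\le f\in L^p(\Omega)$ satisfies AMP. Put $\delta(x)=\operatorname{dist}(x,\partial\Omega)$.

The *exponent* of an open cone $\Gamma$ is the positive root $\alpha$ of $\alpha(\alpha+d-2)=\Lambda$, where $\Lambda$ is the first Dirichlet eigenvalue of $\Gamma\cap S^{d-1}$. A half-space has exponent $1$.

**Theorem E.** *Let $\Omega\subset\mathbb R^d$, $d\ge2$, be any bounded domain, and let $2\le p\le\infty$.*

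(a) *$\mathrm{AMP}_p$ holds if and only if every positive superharmonic function on $\Omega$ lies in $L^{p'}(\Omega)$.*

(b) *$\mathrm{AMP}_p$ fails whenever $p\le d$.*

(c) *$\mathrm{AMP}_p$ implies $\delta^{2-d/p}\lesssim\varphi$. Conversely, suppose that Hardy's inequality $\|z/\delta\|_2\le C\|\nabla z\|_2$ holds on $H^1_0(\Omega)$ and that $\delta^a\lesssim\varphi$ for some $1\le a<2-d/p$. Then $\mathrm{AMP}_p$ holds.*

(d) *If $\Omega$ is $C^1$, then $\mathrm{AMP}_p$ holds if and only if $p>d$. If $\Omega$ is convex, it holds if and only if the tangent cone at every boundary point has exponent less than $2-d/p$.*

Part (b) extends Sweers' theorem to every bounded domain, and shows that the restriction $p\ge2$ loses nothing. For a convex polygon, (d) says that every angle must exceed $\pi p'/2$.

Part (a) identifies the anti-maximum problem with the integrability problem studied by Armitage [3], Maeda and Suzuki [11], and Aikawa [1]. Through (a), the positive statements in (c) and (d) are closely related to their results. We give direct proofs.

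## 2. Proof of Theorem A

Take $\lambda_0=0$. All vectors below are real. Put $F=PE$, $N=AP$ and $K_\lambda=\lambda R(\lambda)$. The Laurent expansion [10, §III.6.5] reads
$$K_\lambda=\sum_{k\ge1}\lambda^{-k}N^k+P+\lambda S(I+\lambda S)^{-1},\qquad 0<|\lambda|<1/\|S\|. \tag{1}$$
Here $N$ is nilpotent, $PS=SP=0$, $\ker S=F$ and $\operatorname{dom}A=F+SE$. The two individual principles together say:

**(I)** For every $f\ge0$, we have $K_\lambda f\ge0$ for all real $\lambda\ne0$ of sufficiently small modulus.

When the pole is simple, put $D_\lambda=2(K_{-\lambda}-P)$, so that $\|D_\lambda\|\to0$ as $\lambda\to0$. The resolvent identity and (1) give
$$K_\lambda+K_{-\lambda}=2K_\lambda K_{-\lambda}=2P+K_\lambda D_\lambda, \tag{2}$$
$$\lambda S=K_\lambda(I-P+\lambda S)=(I+\lambda S)(K_\lambda-P). \tag{3}$$
All these operators commute.

Identity (2) is the key to the proof. If $K_{-\lambda}f\ge0$, it bounds $K_\lambda f$ by an eigenvector plus $K_\lambda$ applied to a much smaller vector. This bound can be iterated infinitely often, which replaces the smoothing assumption.

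As in [5], Baire's theorem handles the dependence on $f$. We use it in the following standard form.

**Lemma 1.** *Let $T:X\to Y$ be a bounded operator between real Banach spaces. Let $C_1\subseteq C_2\subseteq\cdots$ be closed convex cones in $X$ with $\bigcup_nTC_n=Y$. Then there are $n$ and $M$ such that every $y\in Y$ equals $Tx$ for some $x\in C_n$ with $\|x\|\le M\|y\|$.*

*Proof.* The closed convex sets $W_n=\overline{T\{x\in C_n:\|x\|\le n\}}$ increase and cover $Y$. Some $W_n$ contains a ball about a point $y_0$. After increasing $n$, it also contains $-y_0$, and hence a ball about $0$.

So there is $M'$ such that every $y$ lies within $\|y\|/2$ of some $Tx$ with $x\in C_n$ and $\|x\|\le M'\|y\|$. Apply this to the successive errors and sum. ∎

### Step 1. Under (I) the pole is simple

By (1), $Nf=0$ if and only if $K_\lambda f$ stays bounded as $\lambda\to0$. If $0\le g\le f$, then (I) gives $0\le K_\lambda g\le K_\lambda f$ for small $\lambda$. Hence $J=\{x:N|x|=0\}$ is a closed ideal contained in $\ker N$. Let $q:E\to E/J$ be the quotient map, which is positive.

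Suppose $N\ne0$, and let $k\ge1$ be maximal with $N^k\ne0$. For $f\ge0$ we have $\lambda^kK_\lambda f\to N^kf$. If $k$ were odd, the two one-sided limits would force $N^kf=0$. So $k$ is even and $N^k\ge0$. Since $N^{k+1}=0$, it follows that $N^kE\subseteq J$.

Consequently $\lambda^{k-1}qK_\lambda f\to qN^{k-1}f$. As $k-1$ is odd, this limit vanishes. Thus $N^{k-1}E\subseteq J\subseteq\ker N$, contradicting $N^k\ne0$.

### Step 2. Domination by eigenvectors

**Lemma 2.** *Assume either* (I) *or the condition on the pole and on $S$ in Theorem A(a). Then:*

* **(H1)** *$P\ge0$, $Pf\ne0$ for $0\ne f\ge0$, and $F$ is a closed sublattice.*
* **(H2)** *$SE_w\subseteq\overline{E_w}$ for every $w\in F_+$.*
* **(H3)** *There is $\theta>0$ such that every $x\in E$ admits $z\in F$ with $|Sx|\le z$ and $\|z\|\le\theta\|x\|$.*

*Proof.* First assume (I). Then $P=\lim K_\lambda\ge0$. If $f\ge0$ and $Pf=0$, then $Sf=\lim\lambda^{-1}K_\lambda f$ is both $\ge0$ and $\le0$. So $f\in\ker S\cap\ker P=\{0\}$. For $x\in F$, the vector $P|x|-|x|\ge0$ is annihilated by $P$, so $|x|\in F$. This proves (H1).

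If $0\le g\le w\in F$, then $0\le K_\lambda g\le w$ for small $\lambda$, and $0\le Pg\le w$. Hence $Sg=\lim\lambda^{-1}(K_\lambda g-Pg)\in\overline{E_w}$. This proves (H2).

For (H3), consider for large $n$ the closed convex cones
$$C_n=\{f\ge0:\ K_\lambda f\ge0\text{ whenever }0<|\lambda|\le1/n\}.$$
Their union is $E_+$. Apply Lemma 1 to the cones $C_n\times C_n$ and the map $(f,g)\mapsto f-g$. We obtain $n$ and $M$ such that every $x$ equals $f-g$ with $f,g\in C_n$ and $\|f\|\le M\|x\|$. Fix $0<\lambda\le1/n$ with $M\|D_\lambda\|\le\frac12$.

Start from $x_0=x$. Decompose $x_j=f_j-g_j$ as above and put $x_{j+1}=D_\lambda f_j$. Then $\|x_j\|\le2^{-j}\|x\|$, and (2) gives
$$K_\lambda x_j\le K_\lambda f_j\le(K_\lambda+K_{-\lambda})f_j=2Pf_j+K_\lambda x_{j+1}.$$
Therefore $K_\lambda x\le2P\sum_jf_j$. The right side lies in $F_+$ and has norm at most $4M\|P\|\|x\|$. Applying this to $x$ and $-x$ and adding the two majorants gives a majorant of $|K_\lambda x|$. The first identity in (3) now gives (H3).

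Next assume that the pole is simple and $|Sf|\le c_fPf$ for all $f\ge0$. Then $P\ge0$, and for $f\ge0$ the equality $Pf=0$ implies $Sf=0$. So (H1) follows as before. Property (H2) is immediate. For (H3), apply Lemma 1 to the closed convex cone $\{(x,z)\in E\times F:|Sx|\le z\}$, which projects onto $E$. ∎

### Step 3. Localization

**Lemma 3.** *Under* (H1)–(H3), *if $|x|\le w\in F$, then $|Sx|\le\theta w$.*

*Proof.* Fix $t>\theta$ and put $e(x,w)=(|Sx|-tw)^+$. Choose $z$ for $x$ as in (H3), and set
$$w'=w\wedge(z/t)\in F,\qquad x'=(x\wedge w')\vee(-w').$$
Then $|x'|\le w'$ and $\|w'\|\le(\theta/t)\|w\|$. Moreover,
$$|x-x'|\le w-w'=(w-z/t)^+ .$$

The vector $e(x,w)\le(z-tw)^+$ is disjoint from $w-w'$. By (H2) it is therefore disjoint from $S(x-x')$. Since
$$e(x,w)\le e(x',w')+|S(x-x')|,$$
we conclude that $e(x,w)\le e(x',w')$.

Repeating the construction $j$ times gives $\|e(x,w)\|\le\|S\|(\theta/t)^j\|w\|$. Hence $e(x,w)=0$. Let $t\downarrow\theta$. ∎

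Thus $S$ has norm at most $\theta$ on $E$ and on every $E_w$ with $w\in F_+$. Since $D_\lambda=-2\lambda S(I-\lambda S)^{-1}$, we obtain
$$\|D_\lambda\|\le\tfrac12\quad\text{on $E$ and on each such $E_w$, whenever }0<|\lambda|\le\tfrac1{5\theta}. \tag{4}$$

### Step 4. Sufficiency in (a) and (b)

If the pole is simple and $|Sf|\le c_fPf$ for all $f\ge0$, Lemma 3 gives $|S^{k+1}f|\le\theta^kc_fPf$. By (1),
$$|K_\lambda f-Pf|\le\frac{|\lambda|c_f}{1-|\lambda|\theta}\,Pf\le\tfrac12Pf\qquad\text{for }0<|\lambda|\le\frac1{\theta+2c_f}.$$
This proves both sufficiency statements and the lower bound in Theorem A.

### Step 5. Necessity in (b)

**Lemma 4.** *Let $K,P\ge0$ and $D$ be bounded real operators on a Banach lattice. Suppose that $K\le2P+DK$ and $\|D\|\le\frac12$. Suppose also that $Dg\le\frac12Pf$ whenever $f\ge0$ and $0\le g\le Pf$. Then $K\le4P$.*

*Proof.* Fix $f\ge0$ and a functional $\eta_0\ge0$. Put $\eta_{j+1}=(D'\eta_j)^+$. Then $\|\eta_j\|\to0$. Since $Kf\ge0$,
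$$\langle\eta_j,Kf\rangle\le2\langle\eta_j,Pf\rangle+\langle\eta_{j+1},Kf\rangle .$$
The Riesz–Kantorovich formula gives
$$\langle\eta_{j+1},Pf\rangle=\sup_{0\le g\le Pf}\langle\eta_j,Dg\rangle\le\tfrac12\langle\eta_j,Pf\rangle .$$
Summing over $j$ yields $\langle\eta_0,Kf\rangle\le4\langle\eta_0,Pf\rangle$. ∎

Suppose both uniform principles hold. Choose $0<\lambda\le1/(5\theta)$ with $K_{\pm\lambda}\ge0$. By (2), (4) and Lemma 4, we have $0\le K_\lambda\le4P$. Hence $|K_\lambda f-Pf|\le3Pf$ for $f\ge0$. Now (3) and Lemma 3 give $|Sf|\le4\lambda^{-1}Pf$.

### Step 6. Necessity in (a)

Assume (I). If $\dim F=1$, then (H1) and (H3) already finish the proof. In general, fix $0\ne f\ge0$ and put $w=Pf$. We must show that $Sf\in E_w$.

*Reduction.* Choose $0<\mu\le1/(5\theta)$ with $K_{\pm\mu}f\ge0$, and put $g=K_{-\mu}f$. Then $Pg=w$. It suffices to show that $Sg\in E_w$. Indeed, (1) and Lemma 3 then give $K_\mu g\in E_w$. By (2) we have $0\le K_\mu f\le2K_\mu g$, and (3) gives $Sf\in E_w$.

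Since $g\in\operatorname{dom}A$, (H1) and (H3) provide $z\in F$ with $0\le g\le z$. By Kakutani's theorem, identify $E_z$ with $C(X)$, where $X$ is compact and $z=1$. Then $0\le w\le1$. The operators $P$ and $S$ act on $C(X)$ with norms at most $1$ and $\theta$.

*Passing to level sets.* Let $X_t=\{w=t\}$. If $h\in C(X)$ vanishes on $X_t$, then for each $\varepsilon>0$ there is $C$ with
$$|h|\le\varepsilon+C|w-t|.$$
The right side belongs to $F$. By positivity of $P$ and Lemma 3, both $Ph$ and $Sh$ vanish on $X_t$.

Hence $P$, $S$, $K_\lambda$ and $D_\lambda$, for $0<|\lambda|\le1/(5\theta)$, induce operators on the quotient $C(X_t)$ with the same norm bounds. The induced $P$ and $D_\lambda$ satisfy the last hypothesis of Lemma 4. To see this, extend the two functions in that hypothesis to $h_1,h_2\ge0$ on $X$, replace $h_2$ by $h_2\wedge Ph_1$, and use (4).

*Claim.* There are $t_0>0$ and $0<\lambda\le1/(5\theta)$ such that $K_\lambda$ and $K_{-\lambda}$ induce positive operators on $C(X_t)$ for all $0<t<t_0$.

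If not, there are a strictly decreasing sequence $t_n\to0$, nonzero reals $\lambda_n\to0$, and functions $0\le h_n\le1$ such that $K_{\lambda_n}h_n$ takes a negative value on $X_{t_n}$. Choose continuous $\chi_n:\mathbb R\to[0,1]$ with $\chi_n(t_n)=1$ and $\chi_n(t_m)=0$ for $m\ne n$. The function
$$h=\sum_n2^{-n}\chi_n(w)h_n\ge0$$
equals $2^{-n}h_n$ on $X_{t_n}$. So $K_{\lambda_n}h\not\ge0$ for every $n$. This contradicts (I) and proves the claim.

*Conclusion.* For $0<t<t_0$, Lemma 4 applied on $C(X_t)$ gives $|K_\lambda g-w|\le3t$ on $X_t$. By (3), $|Sg|\le4w/\lambda$ on $\{0<w<t_0\}$. On $\{w\ge t_0\}$ we have $|Sg|\le\theta\le\theta w/t_0$.

Finally, let $0\le h\le1$ be disjoint from $w$. Then $h\le(1-nw)^+\in F$ for all $n$, so $Ph$ is also disjoint from $w$. For small $\nu$ we have $K_\nu g\ge0$ and
$$P(h\wedge K_\nu g)\le Ph\wedge w=0.$$
By (H1), $h$ is disjoint from $K_\nu g$, and hence from $Sg=\lim\nu^{-1}(K_\nu g-w)$. Thus $Sg$ vanishes on the interior of $\{w=0\}$.

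We have proved $|Sg|\le Cw$ on a dense subset of $X$, hence on $X$. This completes the proof of Theorem A. ∎

## 3. Proofs of the corollaries

*Corollary B.* Again take $\lambda_0=0$. Since $\langle\psi,v\rangle>0$, the vector $v$ is not in the range of $A$. So the pole is simple and $Pf=\langle\psi,f\rangle v/\langle\psi,v\rangle$. Part (a) follows from Theorem A(a), because $\operatorname{dom}A=PE+SE$.

For (b), we must show that the stated estimate for $R(\mu)$ is equivalent to the same estimate for $S$. Either estimate implies $\operatorname{dom}A\subseteq E_v$. By the closed graph theorem, $P$, $S$ and $R(\mu)$ are then bounded on $E_v$. The equivalence follows from
$$S=(I-P+\mu S)R(\mu),\qquad R(\mu)=\mu^{-1}P+(I-\mu R(\mu))S.$$
∎

*Corollary C.* Here we may take $\psi=v$, so $v>0$ almost everywhere.

(a) The closed graph theorem gives $|R(\mu)f|\le C\|f\|_2v$. Hence $\sum_j|R(\mu)e_j|^2\le C^2v^2$ almost everywhere for every finite orthonormal family $(e_j)$. Integrate this inequality.

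(b) For $\mu>\max\sigma(A)$, the form domain is the range of $T=R(\mu)^{1/2}$. By the closed graph theorem and duality, it lies in $E_v$ if and only if $\|Tf\|_2\le c\int|f|v$ for some $c$ and all $f$. Since $\langle R(\mu)f,g\rangle=\langle Tf,Tg\rangle$, this is equivalent to the estimate in Corollary B(b). Use Cauchy–Schwarz in one direction and take $f=g\ge0$ in the other.

(c) Otherwise the operator domain, respectively the form domain, embeds continuously into $E_v$. Approximating $v$, we find $h\in C_c^\infty(\Omega)$ with $|v-h|\le v/2$. This is impossible outside the support of $h$. ∎

## 4. Proof of Theorem D

Put $b=1_B$. We use interior elliptic estimates and the following standard facts.

* **(G1)** The functions $\varphi$ and $Gb$ are continuous and strictly positive. The Green function has a positive lower bound on $B\times B$.
* **(G2)** If $0\le s\in L^1_{\rm loc}$, $g\in L^2$, $k\ge0$ and $(-\Delta+V+k)s\ge g$, then $s\ge(L+k)^{-1}g$.
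* **(G3)** $G1_{B'}\lesssim Gb$ for every compact $B'\subset\Omega$.

Fact (G2) is the comparison principle applied on a smooth exhaustion of $\Omega$. For (G3), choose $C$ with $G1_{B'}\le CGb$ on $B'$ and test the equations with $(G1_{B'}-CGb)^+$.

**1 ⇒ 2.** This is immediate, since AMP is unchanged by positive scalar multiples.

**2 ⇒ 3.** The number $\lambda_B=\min\sigma(L+b)$ exceeds $\lambda_1$. Otherwise, by the spectral gap, a normalized minimizing sequence would have a subsequence converging to $\pm\varphi$ in $L^2$, forcing $\int_B\varphi^2=0$. For $\lambda<\lambda_B$, the operators
$$T_\lambda=(L+b-\lambda)^{-1}=\int_0^\infty e^{\lambda t}e^{-t(L+b)}\,dt$$
are positive and increase with $\lambda$. For $\lambda$ slightly above $\lambda_1$, put $W_\lambda=(\lambda-L)^{-1}$. Then
$$W_\lambda g=T_\lambda(bW_\lambda g-g). \tag{5}$$

As $\lambda\downarrow\lambda_1$, we have $(\lambda-\lambda_1)W_\lambda(b\varphi)\to(\int_B\varphi^2)\varphi$ in $L^2$. By interior estimates the convergence is uniform on $B$. So we can fix $\lambda\in(\lambda_1,\lambda_B)$ such that
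$$W_\lambda(b\varphi)\ge\varphi+1\ \text{ on }B,\qquad W_\lambda(\varphi-b\varphi)\ge0,\qquad W_\lambda f\ge0.$$
By (5), the first two inequalities give
$$T_\lambda b\le W_\lambda(b\varphi)\le\varphi/(\lambda-\lambda_1).$$

The function $w=W_\lambda f\ge0$ satisfies $-\Delta w\le\lambda w$ weakly, so it is bounded on $B$. Hence (5) gives
$$T_\lambda f\le T_\lambda(bw)\lesssim T_\lambda b\lesssim\varphi .$$
In particular $T_0f\lesssim\varphi$. Since $\varphi\lesssim f$, we also have $T_{\lambda_1}\varphi\le a\varphi$ for some $a>0$.

Note that $T_{\lambda_1}(b\varphi)=\varphi$. Integrate the inequality $1\ge e^{\lambda_1(t-a)}(1-\lambda_1(t-a))$ against $e^{-t(L+b)}(b\varphi)\,dt$. This form of Jensen's inequality yields
$$T_0(b\varphi)\ge e^{-\lambda_1a}\big((1+\lambda_1a)\varphi-\lambda_1T_{\lambda_1}\varphi\big)\ge e^{-\lambda_1a}\varphi .$$
Since $T_0\le G$, we obtain $\varphi\lesssim Gb$. Therefore
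$$Gf=T_0f+G(bT_0f)\lesssim Gb .$$

**3 ⇒ 1.** We have $\varphi=\lambda_1G\varphi\lesssim Gf\lesssim Gb\lesssim\varphi$. The positive operator $Q=(\lambda_1G)^2$ fixes $\varphi$. By (G1) and $\varphi\lesssim Gb$, there is $c>0$ with
$$Qh\ge c\Big(\int_Bh\Big)\varphi\qquad\text{for all }h\ge0.$$

We apply Doeblin's argument. Subtracting this rank-one operator from $Q$ leaves a positive operator that maps $\varphi$ to $\kappa\varphi$, where $\kappa=1-c\int_B\varphi<1$. Hence
$$\operatorname{osc}(Qh/\varphi)\le\kappa\operatorname{osc}(h/\varphi)\qquad\text{for }h\in E_\varphi.$$
On the $G$-invariant space $Y=\{h\in E_\varphi:\int h\varphi=0\}$, this oscillation is an equivalent norm. So $G$ has spectral radius less than $1/\lambda_1$ on $Y$.

Let $0\le g\le f$ with $g\ne0$. Put $\gamma=\int g\varphi>0$ and $h=G(g-\gamma\varphi)\in Y$. For $\lambda\ne\lambda_1$ near $\lambda_1$,
$$(L-\lambda)^{-1}g=\frac{\gamma\varphi}{\lambda_1-\lambda}+\sum_{n\ge0}\lambda^nG^nh .$$
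The series stays bounded in $E_\varphi$ as $\lambda\to\lambda_1$. Thus $g$ satisfies AMP.

**3 ⇒ 4.** Let $s$ be a positive supersolution. Put $s_n=\min(s,n\varphi)$ and $s_{n,k}=k(L+k)^{-1}s_n$. Applying (G2) to $s$ and to $n\varphi$ gives $s_{n,k}\le s_n$. So $s_{n,k}=Gg$ with $g=k(s_n-s_{n,k})\ge0$. Therefore
$$\int fs_{n,k}=\int g\,Gf\le C\int g\,Gb=C\int_Bs_{n,k}\le C\int_Bs .$$
Let $k\to\infty$ and then $n\to\infty$.

**4 ⇒ 3.** If statement 3 fails, there are $0\le g_n\in L^2$ with $\int g_nGb\le2^{-n}$ and $\int g_nGf\ge1$. By (G3), the function $s=\sum_nGg_n$ is locally integrable. It is then a positive supersolution with $\int fs=\infty$. ∎

## 5. Proof of Theorem E

**Proof of (a).** The function $\varphi$ is bounded. Apply Theorem D to $f+\varphi$ for each $0\le f\in L^p$. It shows that $\mathrm{AMP}_p$ holds if and only if $\int fs<\infty$ for all such $f$ and all positive superharmonic $s$. This says exactly that every such $s$ lies in $L^{p'}$. ∎

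For the remaining parts we also use Corollary B. The operator $G$ is bounded on $L^p$. Some power of it is compact there, because $G$ is compact on $L^2$ and a power of $G$ maps $L^2$ into $L^\infty$. So $-\lambda_1$ is a pole for $A=-G^{-1}$ on $L^p$. Condition (S) and the maximum principle hold. Corollary B and the closed graph theorem give
$$\mathrm{AMP}_p\iff|Gf|\le C\|f\|_p\,\varphi\ \text{ for some $C$ and all }f\in L^p. \tag{6}$$

**Lemma 5.** *Suppose $0\in\partial\Omega$ and $\Omega$ lies in an open convex cone $\Gamma\ne\mathbb R^d$ with vertex $0$ and exponent $\alpha\ge2-d/p$. Then $\mathrm{AMP}_p$ fails.*

*Proof.* Write $r=|x|$. The first eigenfunction of $\Gamma\cap S^{d-1}$ gives a harmonic function $0<H\le r^\alpha$ on $\Gamma$, homogeneous of degree $\alpha$. For radial $\chi$,
$$\Delta(\chi H)=\big(\chi''+(2\alpha+d-1)\chi'/r\big)H .$$
Choose $\rho>\operatorname{diam}\Omega$ and a smooth $\eta:\mathbb R\to[0,1]$ with $\eta=0$ on $(-\infty,-2]$ and $\eta=1$ on $[-1,\infty)$. On $\Omega$ put
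$$\zeta_m=(\rho^2-r^2)\,\eta(m^{-1}\log r)\,H\ge0 .$$
Then $-\Delta\zeta_m=2(2\alpha+d)H-e_m$, where
$$|e_m|\le Cr^\alpha1_{\{r\le e^{-m}\}}+Cm^{-1}r^{\alpha-2}1_{\{e^{-2m}\le r\le e^{-m}\}} .$$
Since $r^{\alpha-2}\le r^{-d/p}$ for $r\le1$, we get $\|e_m\|_p\le C(e^{-\alpha m}+m^{-1+1/p})\to0$.

Suppose $\mathrm{AMP}_p$ holds. Theorem D gives $\varphi\lesssim Gb\lesssim GH$. By (G2) and (6),
$$\zeta_m\ge2(2\alpha+d)GH-Ge_m\ge(c-C\|e_m\|_p)\varphi>0$$
for large $m$. But $\zeta_m$ vanishes on the nonempty open set $\Omega\cap\{r<e^{-2m}\}$. ∎

**Proof of (b).** Every bounded domain lies in a half-space whose boundary meets $\partial\Omega$. Apply Lemma 5 with $\alpha=1$. ∎

**Proof of (c).** Let $f$ be the indicator function of the ball with centre $x$ and radius $\delta(x)$. Then $Gf(x)\ge\delta(x)^2/(2d)$. So (6) gives $\delta^{2-d/p}\lesssim\varphi$.

For the converse we may assume $p<\infty$. We use De Giorgi–Stampacchia truncation. Let $f\ge0$ with $\|f\|_p\le1$. For $k\ge0$ put $z_k=(Gf-k\varphi)^+\in H^1_0$ and $e(k)=\|\nabla z_k\|_2^2$. Then
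$$e(k)=\int(f-k\lambda_1\varphi)z_k\le\|z_k\|_{p'} .$$

Choose $\beta>1$ and a finite $q\ge2$ with $1/q>1/2-1/d$ such that $1+\beta-a\beta>0$ and
$$\frac{a\beta}2+\frac{1+\beta-a\beta}q<\frac1{p'} .$$
This is possible by continuity: at $\beta=1$ and $1/q=1/2-1/d$, the left side equals $1-(2-a)/d<1/p'$.

For $0\le l<k$ we have $z_k\le z_l$, and $z_l\ge c(k-l)\delta^a$ on $\{z_k>0\}$. Hence
$$z_k\le C(k-l)^{-\beta}(z_l/\delta)^{a\beta}z_l^{1+\beta-a\beta}.$$
The inequalities of Hölder, Hardy and Sobolev now give
$$e(k)\le C(k-l)^{-\beta}e(l)^{(1+\beta)/2}.$$
Since $(1+\beta)/2>1$, iterating along $k_n=k(1-2^{-n})$ gives $e(k_n)\to0$ when $k$ is large enough. Thus $Gf\le k\varphi$. So $GL^p\subseteq E_\varphi$, and Corollary B gives $\mathrm{AMP}_p$. ∎

**Proof of (d).** Necessity follows from (b) for $C^1$ domains and from Lemma 5 for convex domains.

For sufficiency, in both cases every open tangent cone $\Gamma_\xi$ has exponent less than $2-d/p$. Both kinds of domain are Lipschitz, so Hardy's inequality holds [12]. By (c), it remains to bound $\varphi$ from below.

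Fix $\xi\in\partial\Omega$. Choose a smooth domain $\Sigma\Subset\Gamma_\xi\cap S^{d-1}$ whose cone $\Gamma'$ still has exponent $a_\xi<2-d/p$. Let $H$ be the positive harmonic function on $\Gamma'$ that is homogeneous of degree $a_\xi$ and vanishes on $\partial\Gamma'$.

By convexity or $C^1$ regularity, there are $\rho>0$ and a closed ball $U$ about $\xi$ such that
$$y+t\sigma\in\Omega\qquad\text{for }y\in\overline\Omega\cap U,\ \ \sigma\in\overline\Sigma,\ \ 0<t\le\rho .$$
The points with $t=\rho$ form a compact subset of $\Omega$, on which $\varphi$ has a positive lower bound. Since $\varphi$ is positive and superharmonic, the minimum principle gives
$$\varphi(y+x)\ge cH(x)\qquad\text{for }x\in\Gamma',\ |x|<\rho,$$
with $c>0$ independent of $y\in\overline\Omega\cap U$.

Fix $\sigma_0\in\Sigma$. For $x\in\Omega$ near $\xi$, the point $y=x-\delta(x)\sigma_0$ lies in $\overline\Omega\cap U$. Hence $\varphi(x)\ge cH(\sigma_0)\delta(x)^{a_\xi}$. Finitely many such neighbourhoods cover $\partial\Omega$, so $\delta^a\lesssim\varphi$ for some $1\le a<2-d/p$. ∎

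## References

1. H. Aikawa, Integrability of superharmonic functions and subharmonic functions, *Proc. Amer. Math. Soc.* 120 (1994).
2. B. Alziary, J. Fleckinger, P. Takáč, An extension of maximum and anti-maximum principles to a Schrödinger equation in $\mathbb R^2$, *J. Differential Equations* 156 (1999).
3. D. H. Armitage, On the global integrability of superharmonic functions in balls, *J. London Math. Soc.* (2) 4 (1971).
4. S. Arora, J. Glück, An operator theoretic approach to uniform (anti-)maximum principles, arXiv:2104.12205.
5. S. Arora, J. Glück, A characterization of the individual maximum and anti-maximum principle, arXiv:2203.05680.
6. S. Arora, J. Glück, J. Mui, *Eventual Positivity*, lecture notes of the 29th Internet Seminar, 2025/26.
7. I. Birindelli, Hopf's lemma and anti-maximum principle in general domains, *J. Differential Equations* 119 (1995).
8. Ph. Clément, L. A. Peletier, An anti-maximum principle for second-order elliptic operators, *J. Differential Equations* 31 (1979).
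9. D. Daners, J. Glück, J. B. Kennedy, Eventually and asymptotically positive semigroups on Banach lattices, *J. Differential Equations* 261 (2016).
10. T. Kato, *Perturbation Theory for Linear Operators*, Springer, 1995.
11. F.-Y. Maeda, N. Suzuki, The integrability of superharmonic functions on Lipschitz domains, *Bull. London Math. Soc.* 21 (1989).
12. J. Nečas, Sur une méthode pour résoudre les équations aux dérivées partielles du type elliptique, voisine de la variationnelle, *Ann. Scuola Norm. Sup. Pisa* (3) 16 (1962).
13. Y. Pinchover, Maximum and anti-maximum principles and eigenfunctions estimates via perturbation theory of positive solutions of elliptic equations, *Math. Ann.* 314 (1999).
14. G. Sweers, $L^n$ is sharp for the anti-maximum principle, *J. Differential Equations* 134 (1997).
15. P. Takáč, An abstract form of maximum and anti-maximum principles of Hopf's type, *J. Math. Anal. Appl.* 201 (1996).
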